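# Compressible, but Barely: The Size of Temporal Reachability and Its Realizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temporal graph realization asks whether a given matrix describes the reachability or the distances of some temporal graph. We study how many instances are realizable and how large their realizations must be. For undirected temporal graphs with non-strict paths, we prove that the number of reachability relations on $n$ vertices is $2^{o(n^2)}$, and yet at least $2^{n^{2-o(1)}}$. This determines the growth exponent of the gossip monoid.

The upper bound is an efficient encoding, and it extends to shortest temporal paths: $o(n^2)$ bits suffice to recover every distance $d$ up to $(1+o(1))d+2$. It also gives $2^{o(n^2)}$-time algorithms for two NP-hard realization problems. The lower bound holds for simple and proper temporal graphs. It shows that some realizable matrices need $n^{2-o(1)}$ time labels, under every path metric, even if we allow extra vertices and any finite approximation factor. Previous near-quadratic lower bounds for sparsifying non-strict temporal reachability applied only to subgraphs.

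**Keywords:** temporal graph realization, temporal reachability, gossip monoid, non-strict paths, Ruzsa–Szemerédi graphs

## 1 Introduction

Realization problems ask for a graph with prescribed data, such as its degrees [13] or its distances [16]. Klobas, Mertzios, Molter and Spirakis [18] posed them for temporal graphs, whose edges are available only at given times, and prescribed the durations of fastest paths. Cauvi, Morawietz and Viennot [10] then compared foremost, fastest and shortest paths, in the strict and the non-strict setting. A matrix for any of these metrics specifies in particular which vertices reach which. The following problem is therefore common to all of them.

> **Non-Strict Reachability Graph Realization**
> **Input:** A relation $R\subseteq[n]\times[n]$.
> **Question:** Is there an undirected temporal graph in which $u$ has a non-strict temporal path to $v$ exactly when $(u,v)\in R$?

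Let $\mathcal R_n$ be the set of its yes-instances. Casteigts, Corsini and Sarkar [9] asked for a characterization of such relations (see also [12]). Erlebach, Michail and Morawietz [14] proved that recognizing them is NP-complete and gave an algorithm with running time $2^{O(|R|)}n^{O(1)}$. Two more basic questions have remained open.

*How many instances are realizable?* In algebra, $\mathcal R_n$ is known as the *gossip monoid*. Brouwer, Draisma and Frenk [8] computed its size for $n\le 9$. Fenner, Johnson and Kambites [15], who proved that its membership problem is NP-complete, single out its size as the most obvious question about it. We know of no earlier asymptotic bounds beyond the elementary $2^{\Omega(n\log n)}\le|\mathcal R_n|\le 2^{n^2}$.

*How large must a realization be?* Kempe, Kleinberg and Kumar [17] asked whether temporal connectivity is preserved by a sparse subgraph. This holds for temporal cliques [5], but Axiotis and Fotakis [4] showed that $\Omega(n^2)$ edges are needed in general. Their graphs are temporally connected, so the same reachability relation has another realization with $O(n)$ labels. Thus it was conceivable that every temporal graph becomes sparse once we may redesign it. The lower bounds of Bilò et al. [7] for preserving shortest paths also concern subgraphs. The $\Omega(n^2)$ bound of [10] for foremost paths does hold for all realizations. However, it counts distinct entries of the matrix, so it does not apply to reachability.

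**Our Results.** We answer both questions up to a factor $n^{o(1)}$, which for the first question is in the exponent.

1. In Section 3 we prove our main theorem:
$$\frac{n^2}{2^{O((\log n)^{2/3})}}\;\le\;\log|\mathcal R_n|\;\le\;O\!\left(\frac{n^2(\log\log n)^2}{\log n}\right).$$
For strict paths, and for directed temporal graphs, the corresponding quantity is $\Theta(n^2)$. It follows from the lower bound that redesigning does not help: some relations need $n^{2-o(1)}$ labels in every realization, whereas $\binom n2$ always suffice [8].
2. In Section 4 we solve Ranged-NS-Foremost-path TGR from [10] and Non-Strict Reachability Graph Realization in time $2^{o(n^2)}$, up to a polynomial factor. This is subexponential in the size of the matrix. The algorithms of [10, 14] take time $2^{\Theta(n^2)}$ on dense instances.
3. In Section 5 we observe that fastest paths admit no subquadratic encoding, for any approximation factor.
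4. In Section 6 we show that shortest paths do. With $o(n^2)$ bits we recover each distance $d$ up to $(1+o(1))d+2$, and also up to $3d$. A factor below $3$ needs $\Omega(n^2)$ bits, and every finite factor needs $n^{2-o(1)}$ bits. So the trade-off between space and stretch that is known for static graphs [21] has no temporal analogue.

Section 7 lists the questions that remain.

Several of our tools are classical. Hitting the neighborhoods of shortest paths goes back to Aingworth et al. [2], and hitting sets were used for temporal graphs in [7]. Lemma 1 adapts the argument of Chow [11] that a threshold function is determined by its first moments; see also Ryser [20]. Ruzsa–Szemerédi graphs [19] and related constructions are a standard source of space lower bounds [1, 3]. The closest earlier construction that we know embeds an arbitrary $k\times k$ Boolean matrix into a member of $\mathcal R_{k(k+1)}$ [15], spending one auxiliary vertex per bit. In our construction, the average auxiliary vertex serves $n^{1-o(1)}$ bits.

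## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. Logarithms have base $2$, and $n$ is assumed to be sufficiently large.

**Temporal graphs.** A *temporal graph* $\mathcal G=(G,\lambda)$ consists of an undirected graph $G$ on $[n]$ and a finite set $\lambda(e)$ of positive integer *labels* for each edge $e$. The largest label is the *lifetime*. The edges with label $\tau$ form the *snapshot* at time $\tau$. Following [9], $\mathcal G$ is *simple* if each edge has one label, *proper* if adjacent edges share no label, and *happy* if it is both.

**Temporal paths.** A *non-strict* temporal walk traverses edges at non-decreasing labels, and a *strict* one at increasing labels. Removing loops turns a temporal walk into a temporal path. **Walks and paths are non-strict unless stated otherwise.** In proper temporal graphs the two kinds of paths coincide, so all our results hold for strict paths in proper graphs.

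**Temporal path metrics.** A temporal path with labels $\tau_1,\dots,\tau_\ell$ has *length* $\ell$, *arrival time* $\tau_\ell$ and *duration* $\tau_\ell-\tau_1+1$. Minimizing these over all temporal $uv$-paths gives the *shortest*, *foremost* and *fastest* matrices. Their entry is $\infty$ if there is no such path. Throughout, $D$ denotes the shortest matrix of $\mathcal G$.

The *reachability relation* of $\mathcal G$ is $R(\mathcal G)=\{(u,v):D_{uv}<\infty\}$, which includes the diagonal. It is the composition, in chronological order, of the connectivity relations of the snapshots. Hence $\mathcal R_n$ is the monoid generated by the equivalence relations on $[n]$. This is the gossip monoid, which is also generated by single edges, or *calls* [15]. In particular, every member of $\mathcal R_n$ has a proper realization.

**Encodings.** An *encoding* is a bit string from which a decoder, knowing only $n$ and the approximation parameter, recovers the stated information. We use two standard facts.

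- A sequence of $m\ge1$ non-negative integers with sum at most $s$ has a self-delimiting encoding with $O(m\log(2+s/m))$ bits. To see this, write each integer $x$ with $O(\log(2+x))$ bits and use concavity.
- A set of at most $m$ pairs from $[n]^2$ has an encoding with $O(m\log(2+n^2/m))$ bits. To see this, apply the first fact to the gaps between consecutive pairs.

## 3 Reachability

**Theorem 1.** *We have*
$$n^2/2^{O((\log n)^{2/3})}\le\log|\mathcal R_n|\le O\big(n^2(\log\log n)^2/\log n\big).$$
*The lower bound holds even if we count only the relations of happy temporal graphs with lifetime at most $n$.*

The two bounds follow from Theorems 2 and 3, respectively.

**Remark.** The upper bound needs both undirected edges and non-strict paths. With strict paths, a graph in which all labels equal $1$ is its own reachability relation, which gives $2^{\binom n2}$ relations. With directed edges, any set of arcs from one half of the vertices to the other is its own reachability relation, up to the diagonal.

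### 3.1 A subquadratic encoding

**Theorem 2.** *The reachability relation of a temporal graph can be encoded with $O(n^2(\log\log n)^2/\log n)$ bits. Encoding and decoding take polynomial time.*

We will see that almost every reachable pair can be routed through $\Omega(\log n)$ different vertices. Thus roughly $n/\log n$ vertices serve almost all pairs. Storing the order of arrivals and departures at one such vertex takes $\Theta(n\log n)$ bits, which would cancel the gain. We first show how to avoid storing these orders.

**Definition 1.** A set $\Phi\subseteq[n]^2$ is a *Ferrers relation* if there are $\alpha,\beta:[n]\to\mathbb Z$ such that $\Phi=\{(u,v):\alpha(u)\le\beta(v)\}$.

**Lemma 1.** *The union of $k\geq 1$ given Ferrers relations can be encoded with $O(nk\log(2+n/k))$ bits. Encoding and decoding take polynomial time.*

*Proof.* Let the relations be $\Phi_1,\dots,\Phi_k$. Put $U_i=[n]^2\setminus(\Phi_1\cup\dots\cup\Phi_{i-1})$ and $\Delta_i=\Phi_i\cap U_i$. We store the number of pairs of each $\Delta_i$ in each row and in each column. The sets $\Delta_i$ are disjoint, so these $2nk$ integers have sum at most $2n^2$. This gives the size bound.

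We claim that $\Delta_i$ is the only subset of $U_i$ with its row and column counts. Let $\alpha,\beta$ define $\Phi_i$, and give $(u,v)$ the weight $\beta(v)-\alpha(u)+\frac12$. The weight is positive on $\Phi_i$ and negative elsewhere. Hence $\Delta_i$ is the unique subset of $U_i$ of maximum weight. On the other hand, a set with row counts $\rho_u$ and column counts $\kappa_v$ has weight
$$\sum_v\kappa_v\beta(v)-\sum_u\rho_u\big(\alpha(u)-\tfrac12\big),$$
which depends only on the counts. The claim follows.

The decoder recovers $\Delta_1,\dots,\Delta_k$ in this order. At step $i$ it knows $U_i$, and it finds a subset with the stored counts by a maximum flow computation. ∎

Next we relate Ferrers relations to temporal paths. Let $L$ be the lifetime of $\mathcal G$. For a vertex $w$ and integers $a,b\ge0$, let $\Phi_{w,a,b}$ be the set of pairs $(u,v)$ for which some $\tau\in\{0,\dots,L\}$ satisfies both of the following conditions:

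1. There is a temporal $uw$-walk with at most $a$ edges whose labels are all at most $\tau$.
2. There is a temporal $wv$-walk with at most $b$ edges whose labels are all at least $\tau$.

Empty walks are allowed. Let $\alpha(u)$ be the least $\tau$ satisfying the first condition, or $L+1$ if there is none. Let $\beta(v)$ be the greatest $\tau$ satisfying the second, or $-1$ if there is none. These functions show that $\Phi_{w,a,b}$ is a Ferrers relation. They can be computed in polynomial time by dynamic programming over the number of edges.

The set $\Phi_{w,a,b}$ grows with $a$ and $b$. Concatenating the two walks shows that
$$(u,v)\in\Phi_{w,a,b}\ \Longrightarrow\ D_{uv}\le a+b. \tag{1}$$

**Definition 2.** Let $u\ne v$ and $D_{uv}<\infty$. A vertex $w$ is a *relay* of $(u,v)$ if $(u,v)\in\Phi_{w,a,b}$ for some $a,b$ with $a+b\le D_{uv}+2$.

Every vertex of a shortest temporal $uv$-path is a relay, so $(u,v)$ has at least $D_{uv}+1$ relays. The next lemma shows that most pairs have many relays, even if their distance is small.

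**Lemma 2.** *For every vertex $u$ and integer $d\ge1$, there are fewer than $8^d$ vertices $v\ne u$ such that $D_{uv}<\infty$ and $(u,v)$ has at most $d$ relays.*

*Proof.* For a vertex $x$ and a time $\tau$, consider the neighbors $y$ for which $\{x,y\}$ has a label that is at least $\tau$. Sort them by the smallest such label, breaking ties by vertex number. We call the result the *list of $(x,\tau)$*.

Let $v$ be as in the statement, and let $u=x_0,\dots,x_\ell=v$ be a shortest temporal path. We traverse it as early as possible: $\tau_0=0$, and $\tau_{p+1}$ is the smallest label of $\{x_p,x_{p+1}\}$ that is at least $\tau_p$. Let $k_p\ge1$ be the position of $x_{p+1}$ in the list of $(x_p,\tau_p)$, and let $N_p$ consist of the first $k_p$ vertices of this list. Starting from $u$, the sequence $(k_0,\dots,k_{\ell-1})$ determines all $x_p$ and $\tau_p$, and hence $v$.

Let $y\in N_p$. Then $\{x_p,y\}$ has a label $\tau$ with $\tau_p\le\tau\le\tau_{p+1}$. We can follow the path to $x_p$, go to $y$ at time $\tau$, return to $x_p$ at time $\tau$, and continue to $v$. Thus $(u,v)\in\Phi_{y,\,p+1,\,\ell-p+1}$, and $y$ is a relay.

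Suppose that $y\in N_p\cap N_q$ with $q\ge p+3$. Then $\{x_p,y\}$ has a label $\tau$ and $\{y,x_q\}$ has a label $\tau'$ such that
$$\tau_p\le\tau\le\tau_{p+1}\le\tau_q\le\tau'\le\tau_{q+1}.$$
So $x_0,\dots,x_p,y,x_q,\dots,x_\ell$ is a temporal walk with fewer than $\ell$ edges, a contradiction. Hence each relay belongs to at most three of the sets $N_p$, and $\sum_p k_p\le3d$.

There are $2^{3d}-1$ non-empty sequences of positive integers with sum at most $3d$. ∎

Put $\theta=\lfloor(\log n)/6\rfloor$. We call a reachable pair of distinct vertices *thin* if it has at most $\theta$ relays, and *thick* otherwise. By Lemma 2 there are at most $n^{3/2}$ thin pairs. We handle the thick pairs with the following lemma.

**Lemma 3.** *Let $2\le d\le n$ and $X\subseteq[n]^2$. Suppose that each vertex $w$ has a family $\mathcal F_w$ of at most $p$ Ferrers relations. Suppose also that each pair of $X$ belongs to a member of $\mathcal F_w$ for at least $d$ vertices $w$. Then we can encode a set $Y\supseteq X$ with $O(pn^2(\log d)^2/d)$ bits, such that every pair of $Y\setminus X$ belongs to a member of some $\mathcal F_w$. Encoding and decoding take polynomial time.*

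*Proof.* Say that $w$ *covers* the pairs in the members of $\mathcal F_w$. By averaging, for every subset of $X$ some vertex covers at least a fraction $d/n$ of it. Choose $N=\lceil(n/d)\ln d\rceil$ vertices greedily. They leave at most $|X|(1-d/n)^N\le n^2/d$ pairs of $X$ uncovered. Let $Y$ consist of these pairs and of all pairs covered by the chosen vertices.

The uncovered pairs take $O(n^2(\log d)/d)$ bits. By Lemma 1 with $k=pN$, padding with empty relations if necessary, the covered pairs take $O(npN\log d)=O(pn^2(\log d)^2/d)$ bits. ∎

*Proof of Theorem 2.* We list the thin pairs with $O(n^{3/2}\log n)$ bits. We then apply Lemma 3 to the set $X$ of thick pairs, with $d=\theta$ and $\mathcal F_w=\{\Phi_{w,n+1,n+1}\}$. Each thick pair is covered by all its relays, so the lemma applies. By (1), the resulting set $Y$ is contained in $R(\mathcal G)$. Hence $R(\mathcal G)$ is the union of $Y$, the thin pairs and the diagonal. ∎

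### 3.2 Limits of compression

We now show that the exponent $2$ in Theorem 2 cannot be lowered.

**Theorem 3.** *There are a happy temporal graph $\mathcal G$ on $[n]$ with lifetime at most $n$ and a set $F\subseteq[n]^2$ of size at least $n^2/2^{O((\log n)^{2/3})}$ with the following property. For every $X\subseteq F$, deleting suitable edges from $\mathcal G$ gives a temporal graph $\mathcal G[X]$ with $R(\mathcal G[X])\cap F=X$.*

We use the graph of Ruzsa and Szemerédi [19]. By Behrend's theorem [6], for every $r\ge2$ there is a set $B\subseteq[\lfloor r/2\rfloor]$ of size at least $r/2^{O(\sqrt{\log r})}$ that contains no three-term arithmetic progression. Let
$$\Gamma=\{(x,y)\in[r]^2: y-x\in B\}.$$
Then $|\Gamma|\ge|B|\,r/2\ge r^2/2^{O(\sqrt{\log r})}$. Moreover,
$$(x,y),\ (x,y'),\ (x',y)\in\Gamma\ \text{ and }\ x+y'=x'+y\quad\Longrightarrow\quad x'=x\ \text{ and }\ y'=y. \tag{2}$$
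Indeed, the hypothesis gives $(y'-x)+(y-x')=2(y-x)$, so these three elements of $B$ are equal.

**Lemma 4.** *Fix $r\ge2$. For every $j\ge0$ there is a happy temporal graph $\mathcal G_j$ whose vertices are partitioned into sources $S_j$, sinks $T_j$ and helpers $H_j$, together with a set $F_j\subseteq S_j\times T_j$ and distinct edges $\sigma(f)$ for $f\in F_j$, such that the following hold.*

*(a) We have $|S_j|=|T_j|=r^j$ and $|F_j|=|\Gamma|^j$. The helpers are $H_j=\mathbb Z_{2r}\times\{0,1\}\times[h_j]$, where $h_j=(2^j-1)r^j$. The lifetime is at most $L_j=5r^j-4$.*

*(b) Say that the helper $(c,i,z)$ has block $c$ and side $i$, that sources have side $j\bmod2$, and that sinks have the other side. Then every edge joins vertices of different sides, and adjacent helpers have the same block.*

*(c) For $X\subseteq F_j$, let $\mathcal G_j[X]$ be obtained by deleting $\sigma(f)$ for all $f\in F_j\setminus X$. Then $R(\mathcal G_j[X])\cap F_j=X$.*

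*Proof.* The graph $\mathcal G_0$ has one source, one sink and no helpers. The source and the sink form the only pair $f\in F_0$, and they are joined by the edge $\sigma(f)$ with label $1$. Now let $j\ge1$.

**Construction.** Put $S_j=[r]\times S_{j-1}$ and $T_j=[r]\times T_{j-1}$. Block $c\in\mathbb Z_{2r}$ consists of the following vertices:

- one copy $H^c$ of $H_{j-1}$;
- for each $e=(x,y)\in\Gamma$ with $x+y\equiv c \pmod{2r}$, a copy $s^e$ of each $s\in S_{j-1}$ and a copy $t^e$ of each $t\in T_{j-1}$. We call these copies the *ports* of $e$.

Every copy keeps its side. The sums $x+y$ lie between $2$ and $2r$, so two elements of $\Gamma$ share a block only if they have the same sum. In particular, the elements of $\Gamma$ in one block have distinct values of $x$, and there are at most $r$ of them. Each side of a block thus has at most $2rh_{j-1}+r\cdot r^{j-1}=h_j$ vertices. We pad it with isolated vertices to exactly $h_j$.

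For each $e=(x,y)\in\Gamma$, with block $c$, we add edges in three phases.

1. For each $s\in S_{j-1}$, we join the source $(x,s)$ to $s^e$ with label $y$.
2. We place a copy of $\mathcal G_{j-1}$, called the *run of $e$*, on the ports of $e$ and on $H^c$. Its labels are increased by $r+(x-1)L_{j-1}$. The ports play the roles of the sources and sinks. The helper $(b,0,z)$ is played by the copy of $(b,0,z)$ in $H^c$, and the helper $(b,1,z)$ is played by the copy of $(b+x,1,z)$.
3. For each $t\in T_{j-1}$, we join $t^e$ to the sink $(y,t)$ with label $r+rL_{j-1}+x$.

Finally, let
$$F_j=\{((x,s),(y,t)):(x,y)\in\Gamma,\ (s,t)\in F_{j-1}\}.$$
For such a pair $f$, let $\sigma(f)$ be the copy of $\sigma((s,t))$ in the run of $(x,y)$.

**Intuition.** The runs of a block take turns on the same helpers, so information leaks from earlier runs into later ones. The ports keep this leak from reaching other blocks. Property (2) ensures that a leak inside a block never connects a pair of $F_j$. The shift by $x$ serves only to keep the graph simple.

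**Correctness.** The lifetime is at most $rL_{j-1}+2r=5r^j-2r\le L_j$. The remaining parts of (a), and property (b), follow directly from the construction and from (b) for $\mathcal G_{j-1}$.

We check that $\mathcal G_j$ is proper. The three phases use consecutive disjoint time intervals. In Phases 1 and 3, each port has at most one edge, and the edges at a source or sink have distinct labels. In Phase 2, each run is proper. Runs in different blocks are vertex-disjoint, and runs in the same block use disjoint time intervals.

We check that $\mathcal G_j$ is simple. The edges of Phases 1 and 3 are added once each, and only they meet $S_j\cup T_j$. An edge of Phase 2 that meets a port of $e$ can belong only to the run of $e$. Consider any other edge of the run of $e=(x,y)$. By (b) for $\mathcal G_{j-1}$, it joins the copies in $H^c$ of some $(b,0,z)$ and $(b+x,1,z')$. Its endpoints determine $c$ and $x$, and hence $e$. Thus the runs are edge-disjoint, and each of them is simple.

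It remains to prove (c). Let $X\subseteq F_j$, and let $f=((x,s),(y,t))\in F_j$. Put $e=(x,y)$ and
$$X_e=\{(s',t')\in F_{j-1}:((x,s'),(y,t'))\in X\}.$$
In $\mathcal G_j[X]$, the run of $e$ is a copy of $\mathcal G_{j-1}[X_e]$.

Suppose that $f\in X$. By induction, this run contains a temporal path from $s^e$ to $t^e$. Adding one edge of Phase 1 and one of Phase 3 gives a temporal path from $(x,s)$ to $(y,t)$.

Conversely, let $P$ be a temporal path from $(x,s)$ to $(y,t)$ in $\mathcal G_j[X]$. It uses the phases in order. The edges of Phase 1 form disjoint stars centered at the sources, so $P$ uses exactly one of them. This edge leads to a port $s^{(x,y')}$. Likewise, $P$ uses exactly one edge of Phase 3, which leaves a port $t^{(x',y)}$.

Let $Q$ be the part of $P$ between these two ports. It consists of edges of Phase 2, so it stays in one block. Hence $x+y'=x'+y$, and (2) shows that both ports belong to $e$. The first and last edges of $Q$ therefore lie in the run of $e$. All labels of $Q$ then lie in the time interval of this run, during which no other run of the block has an edge. Thus $Q$ lies entirely in the run of $e$. By induction $(s,t)\in X_e$, that is, $f\in X$. ∎

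*Proof of Theorem 3.* The graph $\mathcal G_j$ has $2r^j+4rh_j\le2^{j+2}r^{j+1}$ vertices, and its lifetime obeys the same bound. Choose
$$j=\lceil(\log n)^{1/3}\rceil,\qquad r=\big\lfloor(n/2^{j+2})^{1/(j+1)}\big\rfloor,$$
and add isolated vertices until there are $n$ vertices. We have $r\ge2$ and $\log r\le(\log n)^{2/3}$. Since $r+1\le 2r$, we also have $r^{j+1}\ge n/2^{2j+3}$. Therefore
$$|F_j|\ \ge\ \frac{r^{2j}}{2^{O(j\sqrt{\log r})}}\ \ge\ \frac{n^2}{2^{4j+6}\,r^2\,2^{O(j\sqrt{\log r})}}\ \ge\ \frac{n^2}{2^{O((\log n)^{2/3})}}.$$
The theorem follows from Lemma 4(c). ∎

The $2^{|F|}$ graphs $\mathcal G[X]$ are happy and have distinct reachability relations. This completes the proof of Theorem 1. It also rules out sparse realizations.

**Corollary 1.** *There is a happy temporal graph on $[n]$ such that every temporal graph $\mathcal H$ with the same reachability among the vertices of $[n]$ has at least $n^2/2^{O((\log n)^{2/3})}$ time labels. This holds even if $\mathcal H$ may have additional vertices, be directed, or use strict paths.*

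*Proof.* Suppose that each graph $\mathcal G[X]$ has such an $\mathcal H$ with at most $m$ labels, where $n\le m\le n^2$. Delete the isolated additional vertices and replace the labels by their ranks. Then $\mathcal H$ has at most $3m$ vertices and its labels lie in $[m]$. Counting both orientation conventions and both path conventions, there are at most $4(9m^3+1)^m$ possibilities for $\mathcal H$. This number must be at least $2^{|F|}$, so $m=\Omega(|F|/\log n)$. ∎

The foremost, fastest and shortest matrices of this graph all determine its reachability relation. So the bound applies to every realization of any of them, and to every realization that is correct up to a finite factor. It also shows that some elements of the gossip monoid need $n^{2-o(1)}$ calls, which nearly matches the upper bound $\binom n2$ of [8].

## 4 Foremost paths

Cauvi et al. [10] realize exact foremost matrices in polynomial time, and they show that the following variant is NP-hard. We also allow $\infty$ as an end of a range.

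> **Ranged-NS-Foremost-path TGR**
> **Input:** A range $[\ell_{uv},r_{uv}]$ of positive integers for each pair of distinct vertices $u,v\in[n]$.
> **Question:** Is there a temporal graph whose foremost entry for $(u,v)$ lies in $[\ell_{uv},r_{uv}]$ for all $u\ne v$?

Their algorithm is single-exponential in the number of undetermined entries, which can be $n(n-1)$. Theorem 1 shows that only a vanishing fraction of the conceivable intermediate states can occur.

**Theorem 4.** *Ranged-NS-Foremost-path TGR and Non-Strict Reachability Graph Realization can be solved in time $2^{O(n^2(\log\log n)^2/\log n)}$ times a polynomial in the input size.*

*Proof.* A *transition* leads from $R\in\mathcal R_n$ to $R'=R\circ\Pi\ne R$, where $\Pi$ is an equivalence relation on $[n]$. It corresponds to appending a snapshot whose components are the classes of $\Pi$. We have $R'\supsetneq R$, and at most $n^n$ transitions leave each $R$. A search from the identity relation therefore lists $\mathcal R_n$ and all transitions in time $|\mathcal R_n|\cdot2^{O(n\log n)}$. By Theorem 1, this solves the second problem within the claimed time.

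For the first problem, call a transition *legal at time $\tau$* if $\ell_{uv}\le\tau\le r_{uv}$ for all $(u,v)\in R'\setminus R$. Snapshots that create no new reachable pair can be deleted without changing the foremost matrix. Hence the instance is realizable exactly when some sequence of transitions satisfies the following conditions:

- it starts at the identity relation;
- its transitions are legal at strictly increasing positive integer times;
- it ends at a relation $R$ with $r_{uv}=\infty$ for all $(u,v)\notin R$.

Let $f(R)$ be the earliest time at which a sequence satisfying the first two conditions can reach $R$. It is $0$ for the identity, and $\infty$ if there is no such sequence. Reaching $R$ earlier never excludes a later transition. Thus $f(R')$ is the minimum, over all transitions from some $R$ to $R'$, of
$$\tau=\max\Big(f(R)+1,\ \max_{(u,v)\in R'\setminus R}\ell_{uv}\Big),$$
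where we keep only the transitions for which this $\tau$ is finite and legal. We compute $f$ by increasing $|R|$. We accept if some $R$ with $f(R)<\infty$ satisfies the third condition. ∎

## 5 Fastest paths

Durations can reveal the whole underlying graph, so they cannot be compressed.

**Proposition 1.** *For every $\gamma\ge1$, an encoding that gives, for each fastest entry $d$, an estimate in $[d,\gamma d]$ needs $\binom n2$ bits in the worst case, even for happy temporal graphs.*

*Proof.* Label the edges of an arbitrary graph with distinct multiples of $\lceil\gamma\rceil$. The fastest entry is $1$ for adjacent vertices and exceeds $\gamma$ for all other pairs of distinct vertices. So the estimates determine the graph. ∎

## 6 Shortest paths

The detours that define relays cost only two edges. This lets us extend Theorem 2 from reachability to distances.

**Theorem 5.** *For every $\varepsilon\in(0,1]$, a temporal graph has an encoding with*
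$$O\!\left(\frac{n^2(\log\log n)^3}{\varepsilon^2\log n}\right)$$
*bits that yields a matrix $\widetilde D$, with entries in $\mathbb N\cup\{\infty\}$, such that $D_{uv}\le\widetilde D_{uv}\le(1+\varepsilon)D_{uv}+2$ for all $u,v$. Encoding and decoding take polynomial time.*

For $\varepsilon=(\log n)^{-1/3}$ the size is $o(n^2)$. Since finite estimates are integers, every $\varepsilon<1$ also gives $\widetilde D_{uv}\le3D_{uv}$ for $u\ne v$.

*Proof.* We store the thin pairs and their exact distances with $O(n^{3/2}\log n)$ bits.

**Construction.** Let $\delta=\varepsilon/3$. Define $g_0=0$ and
$$q_s=1+\lfloor\delta g_s\rfloor,\qquad g_{s+1}=g_s+q_s,\qquad m_s=g_s+q_s+1.$$
For each $s\ge1$ with $g_{s-1}\le n-2$, let $X_s$ be the set of thick pairs with $g_{s-1}<D_{uv}\le g_s$. These sets partition the thick pairs. Each pair of $X_s$ has at least $d_s=\max(\theta,\,g_{s-1}+2)$ relays, and $2\le d_s\le n$.

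For a vertex $w$, let $\mathcal F_w$ consist of the relations $\Phi_{w,a,m_s-a}$, where $a$ ranges over the multiples of $q_s$ with $0\le a\le m_s$. There are at most $1/\delta+3$ of them.

We claim that $\mathcal F_w$ covers each pair $(u,v)\in X_s$ of which $w$ is a relay. Indeed, $(u,v)\in\Phi_{w,a_0,b_0}$ for some $a_0+b_0\le g_s+2$. Round $a_0$ up to a multiple $a$ of $q_s$. Then $a\le a_0+q_s-1$, so $m_s-a\ge g_s+2-a_0\ge b_0$. Hence $(u,v)\in\Phi_{w,a,m_s-a}$.

We can therefore apply Lemma 3 and encode a set $Y_s\supseteq X_s$. By (1), every pair of $Y_s$ has distance at most $m_s$. The decoder outputs the exact distance for thin pairs and $0$ on the diagonal. For any other pair it outputs the least $m_s$ with $(u,v)\in Y_s$, or $\infty$ if there is no such $s$.

**Correctness.** By the choice of $Y_s$, no distance is underestimated. Let $(u,v)\in X_s$. Then $g_s\le g_{s-1}+1+\delta g_{s-1}\le(1+\delta)D_{uv}$, and so
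$$\widetilde D_{uv}\le m_s\le(1+\delta)g_s+2\le(1+\delta)^2D_{uv}+2\le(1+\varepsilon)D_{uv}+2.$$

**Size.** The set $Y_s$ takes $O(\delta^{-1}n^2(\log d_s)^2/d_s)$ bits. Since $g_{s+1}\ge(1+\delta)g_s$, each interval $[x,2x]$ with $x\ge1$ contains $O(1/\delta)$ of the values $g_s$. So there are $O(\delta^{-1}\log\theta)$ indices with $g_{s-1}\le\theta$, and each of them has $d_s=\Theta(\theta)$. Grouping the remaining indices into the intervals $[2^i\theta,2^{i+1}\theta]$, we obtain
$$\sum_s\frac{(\log d_s)^2}{d_s}=O\!\left(\frac{(\log\theta)^3}{\delta\theta}+\frac1\delta\sum_{i\ge0}\frac{(i+\log\theta)^2}{2^i\theta}\right)=O\!\left(\frac{(\log\theta)^3}{\delta\theta}\right).$$
As $\theta=\Theta(\log n)$, the bound follows. ∎

Neither the factor $3$ nor the exponent $2$ can be improved.

**Proposition 2.** *Consider encodings of happy temporal graphs that never underestimate a shortest distance.*

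*(a) If the estimate is below $3$ whenever the distance is $1$, then $\lfloor n^2/4\rfloor$ bits are needed in the worst case.*

*(b) If the estimate is finite whenever the distance is finite, then $n^2/2^{O((\log n)^{2/3})}$ bits are needed in the worst case.*

*Proof.* For (a), fix a balanced bipartition of $[n]$, take any bipartite graph with these two parts, and give its edges distinct labels. Vertices in different parts have distance $1$ if they are adjacent and at least $3$ otherwise. So the estimates determine the graph. For (b), the estimates determine the reachability relation, and Theorem 3 applies. ∎

## 7 Conclusion

Non-strict temporal reachability needs $n^{2-o(1)}$ bits but never $\Omega(n^2)$, and the same holds for approximate shortest paths. Our bounds give the growth exponent of $\mathcal R_n$, but not the exact order of $\log|\mathcal R_n|$. Several questions remain.

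- The ratio $n^2/\log|\mathcal R_n|$ lies between $(\log n)^{1-o(1)}$ and $2^{O((\log n)^{2/3})}$. Does it grow faster than every power of $\log n$?
- The encoding of Theorem 2 is not itself a temporal graph. Does every member of $\mathcal R_n$ have a realization on the same vertices with $o(n^2)$ labels?
- Can the factor $1+\varepsilon$ be removed from Theorem 5? Can single entries be decoded in polylogarithmic time from $o(n^2)$ bits?
- Do the problems of Theorem 4 require time $2^{n^{2-o(1)}}$ under the Exponential Time Hypothesis?
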